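# Strong proximality at the spectral radius and ratio-limit boundaries of arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On, Dussaule and Gekhtman showed that the ratio-limit boundary has a unique minimal subset for finitely supported, symmetric, spectrally non-degenerate random walks on relatively hyperbolic groups. We prove this for every irreducible aperiodic random walk on every countably infinite group. For finitely supported symmetric walks on relatively hyperbolic groups, we identify the minimal subset with no spectral hypothesis and show that the ratio-limit boundary covers the Bowditch boundary. We also prove a conjecture of Elder and Rogers on the amenable radical, and we construct a finitely supported symmetric aperiodic walk whose ratio limits do not exist.

## 1. Introduction

### Setting

Let $\Gamma$ be a countably infinite group. Let $\mu$ be an *admissible* probability measure on $\Gamma$, meaning that its support generates $\Gamma$ as a semigroup. Write $\mu^n$ for the convolution powers, and set
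$$P^n(x,y)=\mu^n(x^{-1}y),\qquad \rho=\limsup_n\mu^n(e)^{1/n},\qquad R=1/\rho,\qquad G_r=\sum_{n\ge0}r^nP^n .$$
Our main object is the space of normalized positive $\rho$-superharmonic functions,
$$\mathcal S=\{u:\Gamma\to(0,\infty)\ :\ u(e)=1,\ Pu\le\rho u\}.$$
It carries the topology of pointwise convergence and the action
$$(g\cdot u)(x)=u(g^{-1}x)/u(g^{-1}).$$
Let $\mathcal H\subset\mathcal S$ consist of the functions with $Pu=\rho u$.

The $R$-Martin kernel is $K(x,y)=\lim_{r\uparrow R}G_r(x,y)/G_r(e,y)$. The *$R$-Martin boundary* $\partial_M\Gamma$ is the set of pointwise limits of sequences $K(\cdot,y_k)$ with $y_k\to\infty$. Its *minimal part* $\partial_M^m\Gamma$ consists of those $v\in\partial_M\Gamma\cap\mathcal H$ for which $w\in\mathcal H$ and $w\le Cv$ imply $w=v$.

If $\mu$ is aperiodic and $\omega$ is a non-principal ultrafilter on $\mathbb N$, the *ratio-limit kernel* is
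$$H_\omega(x,y)=\lim_{n\to\omega}\frac{P^n(x,y)}{P^n(e,y)} .$$
The *ratio-limit boundary* $\partial_\omega\Gamma$ is the set of pointwise limits of sequences $H_\omega(\cdot,y_k)$ with $y_k\to\infty$. It is denoted $\partial_\rho\Gamma$ in [DDG]. The *reduced ratio-limit compactification* $X_\omega$ is the closure of $\{H_\omega(\cdot,y):y\in\Gamma\}$. The walk has the *strong ratio limit property* (SRLP) if the limits defining $H_\omega$ exist as ordinary limits.

An action on a compact space is *strongly proximal* if the orbit closure of every probability measure contains a Dirac mass.

### Previous results

Dor-On [Do] introduced ratio-limit boundaries in connection with equivariant quotients of C\*-algebras of random walks. That work raised the problem of whether the boundary has a unique minimal closed invariant subset. Woess [W2] identified the ratio-limit boundary with the Gromov boundary for finitely supported symmetric walks on hyperbolic groups. Ratio limits on amenable groups were computed by Avez [Av] and by Dougall and Sharp [DS].

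For non-amenable groups, the strongest result we know is the following.

**Theorem (Dor-On, Dussaule, Gekhtman [DDG, Corollary 6.2 and Theorem 6.4]).** *Let $\Gamma$ be non-elementary relatively hyperbolic. Let $\mu$ be admissible, aperiodic, finitely supported, symmetric and spectrally non-degenerate. Then $\overline{\partial^m_M\Gamma}$ embeds equivariantly in the ratio-limit boundary as its smallest nonempty closed invariant subset.*

Those authors also treat certain spectrally degenerate walks on $\mathbb Z^5*\mathbb Z$. They expect non-degeneracy to be unnecessary, but show that their method, which rests on local limit theorems, does not cover all walks [DDG, Example 5.3]. They also leave open whether SRLP always holds [DDG, Remark 2.2]. The later paper [DGP] relates ratio limits to space-time Martin boundaries.

### New results

**Theorem A.** *For every countably infinite group $\Gamma$ and every admissible $\mu$, the action of $\Gamma$ on $\mathcal S$ is strongly proximal. Consequently:*

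1. *$\mathcal S$ has a smallest nonempty closed invariant subset $B$. The action on $B$ is minimal and strongly proximal. The set $B$ is a point if and only if $\Gamma$ is amenable.*
2. *$B$ is the smallest nonempty closed invariant subset of $\partial_M\Gamma$.*
3. *If $\mu$ is aperiodic, then for every $\omega$ the same set $B$ is the smallest nonempty closed invariant subset of $\partial_\omega\Gamma$ and of $X_\omega$.*

There is no geometric, symmetry, moment or spectral assumption, and SRLP is not assumed.

**Theorem B.** *Let $\mu$ be admissible, aperiodic and symmetric, and put $h_\omega(g)=\lim_{n\to\omega}\mu^n(g)/\mu^n(e)$.*

1. *There is a probability measure $m$ on $B$, depending on $\omega$, such that*
$$h_\omega(x^{-1}y)=\int_B u(x)u(y)\,dm(u)\qquad(x,y\in\Gamma).\tag{1}$$
2. *The kernel of the action on $B$ is the amenable radical $N$ of $\Gamma$. Moreover, $\mu^n(gx)/\mu^n(x)\to1$ for all $g\in N$ and $x\in\Gamma$.*

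The case $x=e$ of the last assertion is Conjecture 7.4 of Elder and Rogers [ER], who proved it for elements of finite normal subgroups. The case $N=\Gamma$ is Avez's theorem.

For a relatively hyperbolic group, let $\Lambda$ be the Bowditch boundary and $\pi:\partial_M\Gamma\to\Lambda$ the natural map, recalled in Section 4.

**Theorem C.** *Let $\Gamma$ be finitely generated and non-elementary relatively hyperbolic. Let $\mu$ be admissible, aperiodic, finitely supported and symmetric. The following hold for every $\omega$.*

1. *$B=\overline{\partial^m_M\Gamma}$. Thus $\overline{\partial^m_M\Gamma}$ is the smallest nonempty closed invariant subset of $\partial_\omega\Gamma$.*
2. *The identity of $\Gamma$ extends to a continuous equivariant surjection $\Gamma\cup\partial_\omega\Gamma\to\Gamma\cup\Lambda$. Its fibre over $\xi\in\Lambda$ lies in the closed convex hull of $\pi^{-1}(\xi)$.*
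3. *If $\xi$ is conical, this fibre is a single point, and $H_\omega(x,y)/K(x,y)\to1$ as $y\to\xi$, for every $x$.*

Part 1 is the theorem of [DDG] without spectral non-degeneracy. The embedding is an inclusion of sets of functions, so it is isometric when the two boundaries are metrized with the same weights, as in [DDG, Corollary 6.2].

The ultrafilters cannot be dispensed with, even in the setting of Theorem C.

**Theorem D.** *There are finitely generated infinite amenable groups $A_1,A_2$, a finitely supported symmetric admissible measure $\mu$ on $A_1*A_2$ with $\mu(e)>0$, and an element $g$, such that $\mu^n(g)/\mu^n(e)$ does not converge.*

Throughout we use Gerl's theorem, proved in [W3, Theorem 1]: for admissible aperiodic $\mu$,
$$\lim_{n\to\infty}\mu^{n+1}(x)/\mu^n(x)=\rho\qquad(x\in\Gamma).\tag{2}$$

## 2. Strong proximality

The proof uses the classical fact that a geometric mean of superharmonic functions is superharmonic. If the functions stay apart under all translations, their geometric mean is superharmonic with a uniform gain, and this is impossible at the spectral radius. For symmetric walks on amenable groups, a precursor is Northshield's theorem [No] that positive superharmonic functions are nearly constant on large sets.

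Define
$$\kappa(x)=\tfrac12G_{R/2}(e,x)\in(0,\infty),\qquad Q(x,y)=\kappa(x^{-1}y),$$
so that $Q=\sum_{k\ge0}2^{-k-1}R^kP^k$. Suppose $u\ge0$, $u(e)=1$ and $Pu\le\rho u$. Then $Qu\le u$. Evaluating at $e$ and at $x$ gives
$$\sum_x\kappa(x)u(x)\le1,\qquad \kappa(x^{-1})\le u(x)\le\kappa(x)^{-1}.\tag{3}$$
By (3) and Fatou's lemma, $\mathcal S$ is compact and metrizable, and $\Gamma$ acts on it by homeomorphisms.

**Lemma 2.1.** *The set $\partial_M\Gamma$ is a nonempty closed invariant subset of $\mathcal S$. If $\mu$ is aperiodic, so are $\partial_\omega\Gamma$ and $X_\omega$. If $\mu$ is finitely supported, these sets lie in $\mathcal H$.*

*Proof.* For $r<R$ we have $rPG_r(\cdot,y)=G_r(\cdot,y)-1_{\{y\}}$. Hence $K(\cdot,y)\in\mathcal S$ by Fatou's lemma. If $\mu$ is finitely supported, $K(\cdot,y)$ is $\rho$-harmonic away from $y$, so $\partial_M\Gamma\subset\mathcal H$.

Now let $\mu$ be aperiodic, fix $y$, and put $u_n(x)=P^n(x,y)/P^n(e,y)$. By (2), for fixed $k$ and $x$,
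$$P^ku_n(x)=(\rho^k+o(1))\,u_n(x).$$
Taking $x=e$ and using admissibility shows that $(u_n)$ is pointwise bounded. Taking $k=1$ and passing to the limit in finite partial sums gives $H_\omega(\cdot,y)\in\mathcal S$. If $\mu$ is finitely supported, equality passes to the limit and $\mathcal H$ is closed, so $X_\omega\subset\mathcal H$.

Finally, $g\cdot K(\cdot,y)=K(\cdot,gy)$ and $g\cdot H_\omega(\cdot,y)=H_\omega(\cdot,gy)$. The remaining assertions follow from compactness of $\mathcal S$. ∎

**Lemma 2.2.** $\limsup_nQ^n(e,e)^{1/n}\ge1$.

*Proof.* For $1<t<2$ we have the identity of power series in $z$
$$\sum_{n\ge1}t^n(2-z)^{-n}=\frac{t}{2-t-z}.$$
All coefficients are nonnegative, so we may substitute $z=RP$. This gives
$$\sum_{n\ge1}t^nQ^n(e,e)=\frac t{2-t}\,G_{R/(2-t)}(e,e).$$
The right side is infinite because $R/(2-t)>R$. ∎

**Proof of Theorem A.** For a probability measure $\tau$ on $\mathcal S$, set
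$$w_\tau(x)=\exp\int\log u(x)\,d\tau(u),\qquad D(\tau)=\sum_x\kappa(x)\Big(\int u(x)\,d\tau(u)-w_\tau(x)\Big).$$
Each summand of $D$ is nonnegative by Jensen's inequality and continuous in $\tau$ by (3). So $D$ is lower semicontinuous. If $D(\tau)=0$, then each of the countably many coordinates $u(x)$ is $\tau$-almost surely constant, so $\tau$ is a Dirac mass.

The definition of the action gives $w_{g^{-1}\tau}(x)=w_\tau(gx)/w_\tau(g)$. By the first inequality in (3),
$$\frac{Qw_\tau(g)}{w_\tau(g)}=\sum_x\kappa(x)\,w_{g^{-1}\tau}(x)\le1-D(g^{-1}\tau).$$
Suppose that $D\ge\varepsilon>0$ on the orbit of $\tau$. Then $Qw_\tau\le(1-\varepsilon)w_\tau$. Since $w_\tau(e)=1$, we obtain
$$Q^n(e,e)\le Q^nw_\tau(e)\le(1-\varepsilon)^n,$$
contradicting Lemma 2.2. Thus $\inf_gD(g\tau)=0$. By compactness and lower semicontinuity, the orbit closure of $\tau$ contains a zero of $D$. This proves strong proximality.

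Let $Y_1,Y_2\subset\mathcal S$ be nonempty, closed and invariant, and choose $u_i\in Y_i$. Some sequence of translates of $\frac12(\delta_{u_1}+\delta_{u_2})$ converges to a Dirac mass $\delta_u$, and then $u\in Y_1\cap Y_2$. By compactness, the intersection $B$ of all nonempty closed invariant sets is nonempty. It is minimal and inherits strong proximality. Parts 2 and 3 now follow from Lemma 2.1.

If $\Gamma$ is amenable, $B$ carries an invariant probability measure. This measure must be a Dirac mass, so $B$ is a point. Conversely, if $B=\{\chi\}$, then $\chi$ is a homomorphism to $(0,\infty)$. The measure $\nu=R\chi\mu$ has mass at most $1$ and satisfies $\nu^n(e)=R^n\mu^n(e)$. It is therefore an admissible probability measure with spectral radius $1$. By the Kesten–Day criterion [W1, Corollary 12.5], $\Gamma$ is amenable. ∎

**Remark 2.3.** Strong proximality fails if $\rho$ is replaced by any $t>\rho$ in the definition of $\mathcal S$. Choose $g\ne e$ and $\varphi:\Gamma\to\{0,1,2\}$ with $\varphi(e)=0$ and $\varphi(xg)\neq\varphi(x)$ for all $x$. For $u\in\mathcal S$ and small $\varepsilon>0$, both $u$ and $u'=ue^{\varepsilon\varphi}$ are $t$-superharmonic. However, $|\log(x\cdot u')(g)-\log(x\cdot u)(g)|\ge\varepsilon$ for every $x$.

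**Remark 2.4.** The action on normalized harmonic functions differs from the push-forward action on their representing measures. For simple random walk on a non-abelian free group at $t=1$, the constant function is fixed, although the action on the Martin boundary is strongly proximal. The proof of [DDG, Theorem 6.4] passes from one of these actions to the other. Our proofs do not use that step.

Theorem A also applies to the Cuntz algebra $\mathcal O(\Gamma,\mu)$ of [Do].

**Corollary 2.5.** *Let $\mu$ be admissible, aperiodic and finitely supported, with SRLP. Then $\mathcal O(\Gamma,\mu)$ has a largest proper $\Gamma\times\mathbb T$-invariant ideal, with quotient $C(B\times\mathbb T)\otimes\mathbb K(\ell^2\Gamma)$.*

*Proof.* By [Do, Theorem 4.10 and Section 5], $\mathcal O(\Gamma,\mu)\cong C(X_\omega\times\mathbb T)\otimes\mathbb K(\ell^2\Gamma)$, and the induced action on $X_\omega\times\mathbb T$ is the product of the $\Gamma$-action and rotation. Proper invariant ideals therefore correspond, reversing inclusion, to sets $Y\times\mathbb T$ with $Y\subset X_\omega$ nonempty, closed and invariant. Apply Theorem A. ∎

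The algebra $\mathcal O(\Gamma,\mu)$ is a quotient of the Toeplitz algebra of the walk. We make no claim about ideals of the Toeplitz algebra whose image is all of $\mathcal O(\Gamma,\mu)$.

## 3. Symmetric walks: proof of Theorem B

**Part 1.** Fix $v\in B$. For real $f\in\ell^2(\Gamma)$ and $j\ge1$, expanding the square and using the symmetry of $P$ gives the classical ground state identity
$$\frac12\sum_{z,z'}P^j(z,z')\frac{v(z)}{v(z')}\Big(f(z')-\frac{v(z')}{v(z)}f(z)\Big)^2=\sum_zf(z)^2\frac{P^jv(z)}{v(z)}-\langle P^jf,f\rangle .$$
The right side is at most $\rho^j\|f\|_2^2-\langle P^jf,f\rangle$.

Apply this to $f_k=\mu^k/\|\mu^k\|_2$. By (2),
$$\langle P^jf_k,f_k\rangle=\mu^{2k+j}(e)/\mu^{2k}(e)\longrightarrow\rho^j,$$
so the left side tends to $0$. Given $g$, choose $j$ with $\mu^j(g)>0$ and keep only the terms $z'=zg$. By (3), $v(zg)/v(z)=(z^{-1}\cdot v)(g)\le\kappa(g)^{-1}$. Therefore
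$$\sum_z\big(f_k(zg)-(z^{-1}\cdot v)(g)\,f_k(z)\big)^2\longrightarrow0.\tag{4}$$

Let $m_k=\sum_zf_k(z)^2\delta_{z^{-1}\cdot v}$, a probability measure on $B$. By symmetry, (4) and the Cauchy–Schwarz inequality,
$$\frac{\mu^{2k}(x^{-1}y)}{\mu^{2k}(e)}=\sum_zf_k(zx)f_k(zy)=\int_Bu(x)u(y)\,dm_k(u)+o(1).$$
By (2), replacing $2k$ by $2k+1$ changes the left side by $o(1)$. Hence $m=\lim_{n\to\omega}m_{\lfloor n/2\rfloor}$ satisfies (1).

**Part 2.** Let $N'$ be the kernel of the action on $B$. The inclusion $N\subset N'$ is a standard property of minimal strongly proximal actions. Indeed, the $N$-invariant probability measures on $B$ form a nonempty closed $\Gamma$-invariant set, which must contain a Dirac mass. So the set of $N$-fixed points in $B$ is nonempty, closed and invariant, and therefore equals $B$.

Let $g\in N'$. Then $u(gx)=u(g)u(x)$ for all $u\in B$ and all $x$. In particular $u(g^{-1})=1/u(g)$. Formula (1) gives $\int u(x)^2dm=1$ for every $x$, so
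$$\int\big(u(g)-u(g^{-1})\big)^2dm(u)=1+1-2=0 .$$
Thus $u(g)=1$ almost surely, and
$$h_\omega(gx)=\int u(gx)\,dm=\int u(x)\,dm=h_\omega(x)>0.$$
This holds for every $\omega$, so $\mu^n(gx)/\mu^n(x)\to1$.

In particular, for $g\in N'$,
$$\|f_k(\cdot\,g)-f_k\|_2^2=2-2\mu^{2k}(g)/\mu^{2k}(e)\longrightarrow0.$$
So a multiple of the regular representation of $N'$ has almost invariant vectors, and $N'$ is amenable. Since $N'$ is normal, $N'=N$. ∎

## 4. Relatively hyperbolic groups: proof of Theorem C

Write $G=G_R$, $h=h_\omega$, $H=H_\omega$ and $\overline\Gamma=\Gamma\cup\Lambda$. Then $H(x,y)=h(x^{-1}y)/h(y)$. By symmetry, $h(x)=h(x^{-1})$ and $h=H(\cdot,e)\in\mathcal H$. Since $\Gamma$ is non-amenable, $G$ is finite [W1, Theorem 7.8].

We use three known facts.

**(F1)** The space $\overline\Gamma$ is a metrizable equivariant compactification of $\Gamma$ with no global fixed point. If $y_k\to\xi\in\Lambda$, then $y_kx\to\xi$ for each $x\in\Gamma$.

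**(F2)** For disjoint closed sets $E,F\subset\overline\Gamma$ there is a constant $C$ such that
$$G(x,y)\le C\,G(x,e)G(e,y)\qquad(x\in E\cap\Gamma,\ y\in F\cap\Gamma).$$
By [DG, Theorem 3.6], this inequality holds whenever the Floyd distance between $x$ and $y$, based at $e$, is bounded below. No spectral assumption is needed there. For a suitable exponential Floyd function, the identity extends to a continuous map from the Floyd compactification to $\overline\Gamma$ [Ge]. The preimages of $E$ and $F$ are disjoint compact sets, so they are at positive distance.

**(F3)** The identity extends to a continuous equivariant surjection $\pi:\Gamma\cup\partial_M\Gamma\to\overline\Gamma$, whose fibres over conical points are singletons. See [GGPY] and [DG], or the statement at the end of [DDG, Section 2].

### Preliminary bounds

Iterating $u\ge RPu$ until the first visit to $e$ gives
$$u(x)\ge G(x,e)/G(e,e)\qquad(u\in\mathcal S).\tag{5}$$
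Let $E\subset\overline\Gamma$ and $F\subset\Lambda$ be closed and disjoint. Apply (F2) to $E$ and a closed neighbourhood of $F$ disjoint from $E$, and pass to the limit in $y$. This gives
$$u(x)\le C\,G(x,e)\qquad(x\in E\cap\Gamma,\ u\in\pi^{-1}(F)).\tag{6}$$

Say that $u\in\mathcal H$ is *concentrated at* $\xi\in\Lambda$ if $u/G(\cdot,e)$ is bounded outside every neighbourhood of $\xi$. No $u\in\mathcal H$ is concentrated at two distinct points. Otherwise $u\le CG(\cdot,e)$ on all of $\Gamma$, and
$$1=R^nP^nu(e)\le C\sum_{k\ge n}R^k\mu^k(e)\longrightarrow0 .$$

Let $\mathcal C_\xi\subset\mathcal H$ be the closed convex hull of $\pi^{-1}(\xi)$. By (6), every element of $\mathcal C_\xi$ is concentrated at $\xi$. Hence the sets $\mathcal C_\xi$ are pairwise disjoint.

### Part 1

The set $\overline{\partial_M^m\Gamma}$ is closed and invariant, and it is nonempty by the Martin representation theorem. So it contains $B$. The reverse inclusion amounts to minimality of $\overline{\partial_M^m\Gamma}$, which is due to [GGPY] and [DDG, Proposition 3.3]. We give a short proof.

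Let $v=\lim K(\cdot,y_k)$ belong to $\partial^m_M\Gamma$. Passing to a subsequence, assume $y_k^{-1}\to\eta\in\Lambda$. The invariant set $\pi(B)$ is not a single point, so there is $u\in B$ with $\pi(u)\ne\eta$. Let $E$ be a closed neighbourhood of $\eta$ not containing $\pi(u)$.

For each $x$ we have $y_k^{-1}x\in E$ for large $k$. Then (5) and (6) give
$$(y_k\cdot u)(x)=\frac{u(y_k^{-1}x)}{u(y_k^{-1})}\le C\,G(e,e)\,K(x,y_k),$$
with $C$ independent of $x$. Any limit point $w\in B\subset\mathcal H$ of $(y_k\cdot u)$ thus satisfies $w\le CG(e,e)v$. Hence $v=w\in B$.

### Parts 2 and 3

The following lemma takes the place of a local limit theorem.

**Lemma 4.1.** $h(y)/G(e,y)\to\infty$ *as* $y\to\infty$.

*Proof.* Suppose that $c=\liminf_{y\to\infty}h(y)/G(e,y)$ is finite. By (5), $c>0$. Choose $y_k\to\infty$ realizing this lower limit, with $K(\cdot,y_k)\to v$ and $H(\cdot,y_k)\to w$. For every $x$,
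$$c\le\lim_k\frac{h(x^{-1}y_k)}{G(e,x^{-1}y_k)}=c\,\frac{w(x)}{v(x)} .$$
So $w-v$ is nonnegative, $\rho$-harmonic and zero at $e$. By admissibility, $w=v$.

Now apply (5) to the function $x\cdot h$ at the point $y_k$. Using symmetry, we get
$$h(x)\le G(e,e)\,\frac{h(x^{-1}y_k)}{G(e,y_k)}\longrightarrow c\,G(e,e)\,v(x).$$
Hence $h$ is concentrated at $\xi=\pi(v)$.

For any $g$ and $x$, symmetry and (3) give
$$\frac{h(gx)}{h(x)}=(x\cdot h)(g^{-1})\le\frac1{\kappa(g^{-1})},\qquad\frac{G(gx,e)}{G(x,e)}=K(g^{-1},x)\ge\kappa(g).$$
Therefore $h$ is also concentrated at $g\xi$. Choosing $g$ with $g\xi\neq\xi$ gives a contradiction. ∎

Let $y_k\in\Gamma$ converge to $\xi\in\Lambda$. By (1),
$$H(x,y_k)=\int_Bu(x)\,d\lambda_k(u),\qquad d\lambda_k(u)=\frac{u(y_k)}{h(y_k)}\,dm(u),$$
and $\lambda_k$ is a probability measure on $B\subset\partial_M\Gamma$.

Let $F$ be a closed subset of $\Lambda$ not containing $\xi$. Apply (6) with $E=\{y_k:k\ge1\}\cup\{\xi\}$, and then Lemma 4.1:
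$$\lambda_k(\pi^{-1}F)\le C\,G(y_k,e)/h(y_k)\longrightarrow0 .$$
Every weak limit point of $(\lambda_k)$ is therefore carried by $\pi^{-1}(\xi)$. Consequently every limit point of $H(\cdot,y_k)$ lies in $\mathcal C_\xi$.

Since $\overline\Gamma$ is compact and the sets $\mathcal C_\xi$ are disjoint, each $w\in\partial_\omega\Gamma$ lies in exactly one $\mathcal C_\xi$. Moreover, every sequence in $\Gamma$ converging to $w$ converges in $\overline\Gamma$ to this $\xi$. By a diagonal argument, $w\mapsto\xi$ extends the identity of $\Gamma$ continuously. The extension is equivariant and surjective because $\Gamma$ is dense in both compactifications. This proves part 2.

If $\xi$ is conical, $\mathcal C_\xi$ consists of one positive function by (F3). Both $H(\cdot,y)$ and $K(\cdot,y)$ converge to it as $y\to\xi$. This proves part 3. ∎

**Remark 4.2.** Unlike Theorem A, the equality $B=\overline{\partial^m_M\Gamma}$ does not extend to all groups. It fails for any finitely supported symmetric walk on an amenable group that has non-constant bounded harmonic functions, since $B$ is then a point.

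## 5. Failure of the strong ratio limit property: proof of Theorem D

We balance two free factors so that a long closed path takes most of its steps in whichever factor has much larger return probability at that time scale. We choose the factors so that each dominates infinitely often.

Cartwright [Ca] and Candellero and Gilch [CG] showed that a free product can inherit its return asymptotics from a factor. Kozma [Ko] constructed a graph with non-convergent heat kernel ratios. His example concerns on-diagonal ratios at two vertices, so it is not vertex-transitive.

### Step 1. The factors

We use the following part of [BZ, Theorem 1.1].

> Let $f:[1,\infty)\to[1,\infty)$ satisfy $f(1)=1$, with $f(s)$ and $s/f(s)$ non-decreasing. Then there is a finitely supported symmetric probability measure $\nu$ on a finitely generated group such that $-\log\nu^{2n}(e)\asymp w(n)$, where $n=\int_1^{w(n)}(s/f(s))^2\,ds$.

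Here $\asymp$ means equality up to multiplicative constants. The two monotonicity conditions give $\int_1^w(s/f(s))^2ds\asymp w^3/f(w)^2$ for $w\ge2$. Also $w(n)\ge n^{1/3}$, because $f\ge1$.

Take $f_1(s)=\sqrt s$, so that $w_1(n)\asymp\sqrt n$. Take $\log f_2$ to be a continuous piecewise linear function of $\log s$, with slopes alternately $0$ and $3/4$. Choose the intervals so long that $\log f_2(s)/\log s$ has lower limit $0$ and upper limit $3/4$. Then $\log w_2(n)/\log n$ has lower limit $1/3$ and upper limit $2/3$. Since $w_2$ is increasing, the same is true along the multiples of any fixed integer.

Let $\nu_1,\nu_2$ be the resulting measures. Put $\mu_i=\nu_i^{2L}$ and $a_i(n)=\mu_i^n(e)$, and let $A_i$ be the group generated by the support of $\mu_i$. Set $\delta=1/10$. For $L$ large enough, the following hold.

* **(P1)** $a_i(n)$ is non-increasing, and $a_i(n)^{1/n}$ is non-decreasing with limit $1$.
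* **(P2)** $\sum_{k\ge1}k\sqrt{a_i(k)}\le\delta$.
* **(P3)** $\log a_1(n)/\log a_2(n)$ has lower limit $0$ and upper limit $\infty$.

The monotonicity in (P1) holds because, by the spectral theorem, the $a_i(n)$ are the moments of a probability measure on $[0,1]$. Property (P2) follows from $a_i(k)\le\exp(-c(Lk)^{1/3})$. The remaining assertions follow from the growth of $w_1$ and $w_2$.

The groups $A_i$ are infinite by (P2), and amenable by (P1) and Kesten's criterion. Note also that $\mu_i(e)>0$.

### Step 2. Loops in the free product

Let $\Gamma=A_1*A_2$. Throughout, $\{i,j\}=\{1,2\}$. Let $\phi_i(k)\le a_i(k)$ be the probability that the $\mu_i$-walk first returns to $e$ at time $k\ge1$. Put
$$b_i(z)=\sum_{k\ge1}\phi_i(k)z^{k-1},\qquad q_i=b_i(1).$$
Write $b_i^{[n]}$ for the sum restricted to $k\le n$. By (P2), $q_i\le\delta$ and $b_i'(1)\le\delta$.

A *letter of type $i$* is a pair $(i,g)$ with $g\in\operatorname{supp}\mu_i$. Given $x=(x_1,x_2)\in(0,\infty)^2$, this letter has weight $x_i\mu_i(g)$. The weight of a word is the product of the weights of its letters.

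A *loop* is a word whose product in $\Gamma$ is $e$. A nonempty loop is *primitive* if no proper nonempty prefix is a loop. Its *type* is the type of its first letter. Let $U_i(x)$ be the total weight of primitive loops of type $i$. The total weight of loops of length $n$ is
$$Z_n(x)=(x_1\mu_1+x_2\mu_2)^n(e).$$

In the free product, a path that leaves $A_i$ at a vertex can return to $A_i$ only at that vertex. Hence a primitive loop of type $i$ is obtained, in a unique way, from a first-return loop in $A_i$ of some length $k$, by inserting a finite sequence of primitive loops of type $j$ at each of its $k-1$ intermediate positions. Whenever $U_j(x)<1$, this gives the standard relation (compare [W1, Section 9])
$$U_i(x)=x_i\,b_i\Big(\frac{x_i}{1-U_j(x)}\Big).\tag{7}$$

**Lemma 5.1.** *Let $n\in\mathbb N\cup\{\infty\}$. Suppose $V_1,V_2\ge0$, $V_1+V_2\le1/2$, and*
$$x_i\,b_i^{[n]}\Big(\frac{x_i}{1-V_j}\Big)\le V_i\qquad(i=1,2).$$
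*Then the primitive loops of type $i$ and length at most $n$ have total weight at most $V_i$. If $n$ is finite, then $Z_n(x)\le2$.*

*Proof.* In the decomposition above, a primitive loop of length at most $l\le n$ has $k\le n$, and its inserted loops have length at most $l-1$. The first assertion follows by induction on $l$. Every loop is a concatenation of primitive loops, so $Z_n(x)\le\sum_{k\ge0}(V_1+V_2)^k\le2$. ∎

We now choose the weights $p=(p_1,p_2)$ and the measure:
$$p_i=\frac{1-q_j}{1-q_1q_2},\qquad\mu=\frac{p_1\mu_1+p_2\mu_2}{p_1+p_2}.$$
Then
$$p_i=1-q_jp_j,\qquad1-\delta\le p_i\le1.\tag{8}$$
The measure $\mu$ is finitely supported, symmetric and admissible, and $\mu(e)>0$.

### Step 3. A lower bound

**Lemma 5.2.** *For $i=1,2$ and all large $n$, we have $Z_n(p)\ge a_i(n)/3$.*

*Proof.* By (8), Lemma 5.1 applies with $x=p$, $n=\infty$ and $V_i=q_ip_i$. Hence, for $0<t\le1$,
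$$d_i:=q_ip_i-U_i(tp)\ge0.$$
By (7) and (8), $U_i(tp)=tp_ib_i(z_i)$, where $z_i=tp_i/(p_i+d_j)\le1$. We have $1-z_i\le1-t+d_j/p_i$. By convexity of $b_i$,
$$d_i=p_i\big(b_i(1)-tb_i(z_i)\big)\le p_i\delta\big((1-t)+(1-z_i)\big)\le2\delta(1-t)+\delta d_j .$$
This holds for both indices, so $d_1,d_2\le1-t$.

Fix $i$. A *block* is either a single letter of type $i$ or a primitive loop of type $j$. With the weights given by $p$, the generating function of blocks by length is $W(t)=tp_i+U_j(tp)$. It satisfies
$$0\le1-W(t)=(1-t)p_i+d_j\le2(1-t).$$
So the weights form a probability distribution on blocks, with mean length at most $2$. Length $1$ has positive probability.

Concatenate independent blocks with this distribution. By the renewal theorem, for large $n$ the probability that some initial sequence of blocks has total length exactly $n$ is at least $1/3$.

Condition on the types and lengths of the blocks in such a sequence. The blocks of type $j$ have product $e$. The blocks of type $i$ are $k\le n$ independent letters with law $\mu_i$. So the whole word is a loop with conditional probability $a_i(k)\ge a_i(n)$.

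No block is a proper prefix of another, so distinct sequences of blocks give distinct words. The probability of producing a loop of length $n$ in this way is therefore at most $Z_n(p)$. ∎

### Step 4. Changing the weights

Choose a loop of length $n$ with probability proportional to its weight for $x=p$. Let $\theta_i(n)$ be the expected proportion of its letters that have type $i$. Thus $\theta_1(n)+\theta_2(n)=1$.

**Lemma 5.3.** *For $\{i,j\}=\{1,2\}$ and all large $n$,*
$$\theta_j(n)\le2\delta+2\,\frac{\log(6/a_i(n))}{\log(1/a_j(n))}.$$

*Proof.* Put $s=\frac1{2n}\log(1/a_j(n))$. For large $n$ we have $0<s\le1$. By (P1), $e^{sk}\le a_j(k)^{-1/2}$ for $1\le k\le n$. Using $e^y\le1+ye^y$ and (P2), we get
$$e^sb_j^{[n]}(e^s)=\sum_{k\le n}\phi_j(k)e^{sk}\le q_j+s\sum_{k\le n}k\,a_j(k)e^{sk}\le q_j+\delta s.\tag{9}$$

Define
$$x_i=p_i-\delta sp_j,\qquad x_j=e^sp_j,\qquad V_i=q_ip_i,\qquad V_j=(q_j+\delta s)p_j .$$
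By (8), $x_i/(1-V_j)=1$ and $x_j/(1-V_i)=e^s$. We have $x_ib_i^{[n]}(1)\le V_i$, and (9) gives $x_jb_j^{[n]}(e^s)\le V_j$. Also $V_1+V_2\le3\delta<1/2$. Lemma 5.1 yields $Z_n(x)\le2$. Together with Lemma 5.2, this gives
$$Z_n(x)/Z_n(p)\le6/a_i(n).$$

On the other hand, $Z_n(x)/Z_n(p)$ is the expectation of $(x_1/p_1)^{n_1}(x_2/p_2)^{n_2}$, where $n_1,n_2$ count the letters of each type in the random loop. Moreover,
$$x_i/p_i\ge1-\frac{\delta s}{1-\delta}\ge e^{-2\delta s}.$$
By Jensen's inequality,
$$\log\frac{Z_n(x)}{Z_n(p)}\ge ns\big(\theta_j(n)-2\delta\big).$$
Combining the two bounds proves the lemma. ∎

### Step 5. Conclusion

We have $a_j(n)\to0$. So Lemma 5.3 and (P3) give $\liminf_n\theta_j(n)\le1/5$ for both $j=1$ and $j=2$. Therefore
$$\liminf_n\theta_1(n)\le\tfrac15,\qquad\limsup_n\theta_1(n)\ge\tfrac45.\tag{10}$$

Cyclic rotation preserves loops and their weights. Hence $\theta_1(n)$ is the probability that the first letter has type $1$:
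$$\theta_1(n)=\frac{p_1}{p_1+p_2}\cdot\frac{\mu^{n-1}(e)}{\mu^n(e)}\sum_{g\in\operatorname{supp}\mu_1}\mu_1(g)\,\frac{\mu^{n-1}(g^{-1})}{\mu^{n-1}(e)} .$$
The sum is finite, and $\mu^{n-1}(e)/\mu^n(e)$ converges by (2). If $\mu^n(g)/\mu^n(e)$ converged for every $g$ in the symmetric set $\operatorname{supp}\mu_1$, then $\theta_1(n)$ would converge, contradicting (10). This proves Theorem D. ∎
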